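\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem*{introprop}{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Ht}{Height}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dlog}{dlog}

\newcommand{\Q}{\mathbf Q}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\LP}{\widehat L_P}
\newcommand{\KP}{\widehat K_P}
\renewcommand{\phi}{\varphi}

\title{Are excellent rings quotients of less singular rings?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Excellent ring, complete intersection, completion, algebra retract}
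\subjclass[2020]{13F40, 13J10, 13C40, 13D10}

\begin{document}

\begin{abstract}
Every complete local ring is a quotient of a regular ring, and every excellent Henselian local ring is a quotient of a Gorenstein ring. We show that in the second statement one cannot ask for a complete intersection, a normal excellent ring, or even a reduced excellent ring. Let $\Lambda$ be any complete local ring whose residue field has characteristic zero and cardinality at least $\aleph_2$. We construct an excellent Henselian local ring $R$ with completion $\Lambda[[x,y]]$ such that every surjection from a Noetherian ring onto $R$ splits after localizing and completing at the prime generated by the maximal ideal of $\Lambda$. Thus $R$ is a quotient of an excellent ring that is reduced, normal, or a complete intersection only if $R$ has that property itself.
\end{abstract}

\maketitle

\section*{Introduction}

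Throughout, rings are commutative and local rings are Noetherian unless the context shows otherwise. The term \emph{complete intersection} refers to the completion, as in \cite[19.3.1]{ega}. Call a Noetherian ring $S$ an \emph{ambient ring} of $R$ if $R$ is a homomorphic image of $S$. Cohen's structure theorem gives every complete local ring a regular ambient ring, and one would like to know how much of this remains without completeness.

Two positive results are well known. An $F$-finite Noetherian ring has a regular ambient ring \cite[Remark 13.6]{gabber}. An excellent Henselian local ring has a dualizing complex \cite{hinich,lyu}, so by Kawasaki's theorem \cite{kawasaki} it has a Gorenstein ambient ring. For complete intersections the question was taken up by Heitmann and Jorgensen \cite{hj}. They found regular ambient rings for one dimensional domains, and constructed a three dimensional domain that has none. Their example is not excellent, and they left open what happens for excellent rings.

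Even without a regular ambient ring, one might expect a good ring to have an ambient ring that is a complete intersection, or normal, or at least reduced. We show that any singularity in characteristic zero can be made to persist in all ambient rings at once.

\begin{introthm}
Let $(\Lambda,\n,k)$ be a complete local ring, where $k$ has characteristic zero and cardinality at least $\aleph_2$. There is an excellent Henselian local ring $R$, with $\Lambda\subset R\subset\widehat R=\Lambda[[x,y]]$ and with $\p=\n R$ prime, that has the following property. If $S\to R$ is any surjection from a Noetherian ring and $\q$ is the preimage of $\p$, then the map $\widehat{S_\q}\to\widehat{R_\p}$ has a section that is a ring homomorphism.
\end{introthm}

Consequently every ambient ring of $R$ is at least as singular as $R$; see Corollary \ref{cor}. Suitable choices of $\Lambda$ give excellent Henselian local rings of the following kinds:
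\begin{enumerate}
\item a two dimensional hypersurface that is not a quotient of any reduced excellent ring;
\item a three dimensional hypersurface domain that is not a quotient of any normal excellent ring;
\item a normal Gorenstein domain that is not a quotient of any complete intersection;
\item for every $c\geq1$, a two dimensional complete intersection of codimension $c$ that is not a quotient of any complete intersection of smaller codimension.
\end{enumerate}
Having no regular ambient ring, the property studied in \cite{hj}, is the weakest consequence of each of these. The third example shows that the theorem of Hinich and Kawasaki cannot be improved from Gorenstein rings to complete intersections. No set-theoretic hypothesis is used, although $k=\mathbf C$ is allowed only if the continuum hypothesis fails. We obtain nothing in positive residue characteristic.

The ring $R$ is an explicit flat deformation over $\Lambda$ of a two dimensional regular local ring $B$. In Section 1 we encode $\Lambda$ by a family of exponents. In Section 2 we build $B$ and $R$ from power functions with these exponents. In Sections 3 and 4 we show that every nilpotent thickening of $B$ determines a lifting of the exponents, and hence of $\Lambda$.

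The idea of comparing liftings along a very large family of primes comes from \cite{hj}. Intersecting a field with a power series ring is a classical method; see \cite{valabrega,hrw}. We also use Ax's theorem \cite{ax} and a free set argument in the manner of Kuratowski \cite{kuratowski}. The encoding in Section 1 is in the spirit of Murphy's law \cite{vakil}, and it borrows additive masking from cryptography \cite{isw}.

We first reduce the theorem to lifting a countable subring of $\Lambda$. Fix a coefficient field $k\subset\Lambda$ and write $\Lambda=k[[z]]/(f)$, where $z$ and $f$ are finite lists. Let $k_0\subset k$ be a countable field containing the coefficients of $f$, and put $\Lambda'=k_0[[z]]/(f)\subset\Lambda$. Starting from $k_0[z]$ and adjoining countably many elements at a time, we find a countable subring $\Lambda_0\subset\Lambda'$ with $\Lambda_0\cap(z)^n\Lambda'=(z)^n\Lambda_0$ for all $n$. Then $\Lambda'$ is the $(z)$-adic completion of $\Lambda_0$. This notation is kept for the whole paper.

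\begin{introprop}
Let $\pi:\Sigma\to\Sigma'$ be a surjection of complete local rings, where $\Sigma'$ is a flat local $\Lambda$-algebra with maximal ideal $\n\Sigma'$. If there is a ring homomorphism $\phi$ making the diagram
\[
\xymatrixcolsep{4pc}
\xymatrix{
{} & \Sigma \ar@{->>}[d]^{\pi}\\
\Lambda_0 \ar@{.>}[ur]^{\phi}\ar[r] & \Sigma'
}
\]
commute, then $\pi$ has a section that is a ring homomorphism.
\end{introprop}

\begin{proof}
The elements $\phi(z)$ are nonunits, so $\phi$ extends by continuity to $\Lambda'$. As the residue characteristic is zero, $\Sigma$ has a coefficient field $L$ containing $\phi(k_0)$. This gives a $\Lambda'$-algebra map $\psi:L[[z]]/(f)\to\Sigma$. Now $\pi\psi$ is a map of complete flat local $\Lambda'$-algebras and is an isomorphism modulo $(z)$. Hence it is an isomorphism, and $\psi(\pi\psi)^{-1}$ is a section.
\end{proof}

\section{A ring can be encoded by subspaces that pairwise lie in fields}

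Our construction will detect linear relations among exponents, and equalities between ratios of exponents. It requires any two spaces of exponents to lie in a common subfield of $\Lambda$. In this section we show that such spaces can still determine $\Lambda_0$, including its nilpotent elements.

\begin{defn}
Let $\cW$ be a family of $\Q$-subspaces of $\Lambda$, each containing $1$. A \emph{system of exponents} in a $\Q$-algebra $A$ is a family of $\Q$-linear maps $\phi_W:W\to A$, for $W\in\cW$, such that $\phi_W(1)=1$ and
\[
\phi_W(w)\,\phi_{W'}(v')=\phi_W(w')\,\phi_{W'}(v)
\]
whenever $w,w'\in W$ and $v,v'\in W'$ are nonzero and $wv'=w'v$.
\end{defn}

\begin{lemma}\label{mask}
There is a countable family $\cW$ of finite dimensional $\Q$-subspaces of $\Lambda$, each containing $1$, with the following properties.
\begin{enumerate}
\item Any two members of $\cW$ lie in a common subfield of $\Lambda$.
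\item Every system of exponents in $A$ determines a ring homomorphism $\Lambda_0\to A$. This assignment is natural in $A$, and it takes the system of inclusions $W\subset\Lambda$ to the inclusion $\Lambda_0\subset\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{new variable} we mean a member, not used before, of a fixed transcendence basis of $k$ over $k_0$. For each $a\in\Lambda_0$, let $a^{(1)},\dots,a^{(4)}$ be new variables and put $a^{(5)}=a-a^{(1)}-\dots-a^{(4)}$. We call these five elements the \emph{shares} of $a$. Any four distinct shares, of the same element or of different elements, have residues that are algebraically independent over $k_0$. For $a,b\in\Lambda_0$ we have the relations
\begin{gather*}
\sum_i1^{(i)}-1=0,\qquad \sum_ia^{(i)}+\sum_ib^{(i)}-\sum_i(a+b)^{(i)}=0,\\
\sum_{i,j}a^{(i)}b^{(j)}-\sum_i(ab)^{(i)}=0.
\end{gather*}
Each has the form $p_1+\dots+p_n=0$ with $n\geq3$, where each $p_j$ is, up to sign, a product of at most two shares. For each relation, form the $3\times n$ matrix $(m_{ij})$ whose entries with $i\leq2$ and $j<n$ are new variables, whose rows have sum zero, and whose $j$th column has sum $p_j$. Let $\cW$ consist of the $\Q$-spans of $1$ together with one of the following: a row of one of these matrices, a column of one of them, or a pair $a^{(i)},\,a^{(i)}b^{(j)}$.

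To prove (1), fix two members of $\cW$. Suppose one or both come from a given matrix. Choose two of its rows, including any row involved, and a column $j_0$ that is not involved. Select the $2(n-1)$ entries of these two rows that lie outside column $j_0$. Their residues arise from the new variables of the matrix by an invertible affine change of variables over the field generated by $k_0$ and the residues of all shares. The two chosen rows lie in the ring generated by the selected entries. A column $j\neq j_0$ lies in the ring generated by the selected entries and $p_j$.

Doing this for each matrix involved, we see that both members lie in the $\Q$-algebra generated by the selected entries and at most four shares. These generators have algebraically independent residues. So every nonzero element of this algebra is a unit of $\Lambda$, and its quotient field is a subfield of $\Lambda$.

For (2), let $(\phi_W)$ be a system of exponents. Taking $w=v=1$ shows that the $\phi_W$ agree on overlaps, so we write $\phi$ for all of them. Taking $w=a^{(i)}$, $w'=a^{(i)}b^{(j)}$, $v=1$ and $v'=b^{(j)}$ gives $\phi(a^{(i)}b^{(j)})=\phi(a^{(i)})\phi(b^{(j)})$. For each relation, linearity on columns and then on rows gives $\sum_j\phi(p_j)=\sum_{i,j}\phi(m_{ij})=0$. Hence $a\mapsto\sum_i\phi(a^{(i)})$ is a ring homomorphism, and it has the stated properties.
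\end{proof}

\section{A regular local ring that deforms over $\Lambda$}

In this section we construct $R$. Its closed fiber over $\Lambda$ is generated by powers $s^{\overline w}$ of many polynomials $s$, where $\overline w\in k$ is the residue of an exponent $w$. The deformation replaces $\overline w$ by $w$. The difficulty is that these functions satisfy extra relations along certain curves, and all such relations must survive the deformation. Ax's theorem identifies the relations, and Lemma \ref{mask}(1) shows that they survive.

Fix $\cW$ as in Lemma \ref{mask}. Choose a subfield $k_1\subset k$ containing the residues of all members of $\cW$, and a transcendence basis $\{c_\alpha\mid\alpha\in I\}$ of $k$ over $k_1$ with $|I|=\aleph_2$. Partition $I$ into sets $I_W$, for $W\in\cW$, each of cardinality $\aleph_2$. Write $W_\alpha=W$ when $\alpha\in I_W$. Each $W$ injects into $k_1$.

Let $T=k[[x,y]]$, with quotient field $K$, and put
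\[
s_\alpha=1+c_\alpha x^2+c_\alpha^2xy,\qquad \ell_\alpha=\log s_\alpha,\qquad \Gamma=\bigoplus_{\alpha\in I}W_\alpha e_\alpha .
\]
For $\gamma=\sum\gamma_\alpha e_\alpha\in\Gamma$ set
\[
\ell_\gamma=\sum\overline\gamma_\alpha\ell_\alpha\in T,\qquad u_\gamma=\exp\ell_\gamma\in T,\qquad U_\gamma=\exp\Big(\sum\gamma_\alpha\ell_\alpha\Big)\in\Lambda[[x,y]].
\]
Let $L_0=k(x,y,u_\gamma\mid\gamma\in\Gamma)\subset K$.

The $k_1$-derivation $\partial_\alpha=\partial/\partial c_\alpha$ of $k$ acts on $T$ through the coefficients, and hence acts on $K$. Put
\[
\theta_\alpha=\frac{s_\alpha}{x(x+2c_\alpha y)}\,\partial_\alpha .
\]
The derivations $\theta_\alpha$ commute, kill $k_1(x,y)$ and preserve $L_0$. They satisfy
\[
\theta_\alpha\ell_\gamma=\overline\gamma_\alpha,\qquad \theta_\alpha u_\gamma=\overline\gamma_\alpha u_\gamma .
\]
Each element of $K$ is killed by all but countably many $\theta_\alpha$.

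\begin{lemma}\label{curves}
\begin{enumerate}
\item As $\gamma$ runs through a $\Q$-basis of $\Gamma$, the $u_\gamma$ are algebraically independent over $k_1(x,y)$.
\item If $\gamma\neq0$, then $\ell_\gamma/x$ generates a prime $P_\gamma\neq xT$ of $T$, and every $\theta_\alpha$ preserves $T_{P_\gamma}$.
\item If $\gamma,\gamma'\neq0$, then $P_\gamma=P_{\gamma'}$ if and only if there is $\rho\in\Lambda$ with $\gamma'_\alpha=\rho\gamma_\alpha$ for all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $u_\gamma$ are simultaneous eigenvectors of the $\theta_\alpha$ with distinct systems of eigenvalues. So they are linearly independent over $k_1(x,y)$, which gives (1).

The linear part of $\ell_\gamma/x$ is $(\sum\overline\gamma_\beta c_\beta)x+(\sum\overline\gamma_\beta c_\beta^2)y$. As the $c_\beta$ are algebraically independent over $k_1$, this form is nonzero and is proportional neither to $x$ nor to any $x+2c_\alpha y$. This gives (2).

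If $P_\gamma=P_{\gamma'}$, the two linear parts are proportional, so
\[
\sum_{\alpha,\beta}(\overline\gamma_\alpha\overline\gamma'_\beta-\overline\gamma'_\alpha\overline\gamma_\beta)c_\alpha c_\beta^2=0.
\]
Thus each $\gamma_\alpha\gamma'_\beta-\gamma'_\alpha\gamma_\beta$ has residue zero. By Lemma \ref{mask}(1) it lies in a subfield of $\Lambda$, so it is zero. We may take $\rho=\gamma'_\beta/\gamma_\beta$ for any $\beta$ with $\gamma_\beta\neq0$. The converse is clear.
\end{proof}

In the situation of (3) we have $u_{\gamma'}=(1+t)^{\overline\rho}$, where $t=u_\gamma-1$. So for $n\geq0$ the element
\[
r_n(\gamma,\gamma')=t^{-n}\Big(u_{\gamma'}-\sum_{i<n}\binom{\overline\rho}{i}t^i\Big)
\]
lies in $L_0\cap T$. Let $E_0$ be the $k$-algebra generated by $x$, $y$, the $u_\gamma$ and all these elements.

We use Ax's theorem \cite[Theorem 3]{ax} in the following form. If $C$ is a field of characteristic zero, $n\geq1$, and $y_1,\dots,y_n\in\tau C[[\tau]]$ are linearly independent over $\Q$, then $C(y_1,\dots,y_n,\exp y_1,\dots,\exp y_n)$ has transcendence degree at least $n+1$ over $C$.

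\begin{lemma}\label{local}
Let $P\neq xT$ be a height one prime of $T$. Then $L_0\cap T_P$ is the localization of $E_0$ at $P\cap E_0$. Its residue field is generated over $k$ by the images of $x$, $y$ and the $u_\gamma$.
\end{lemma}

\begin{proof}
Let $F\subset I$ be a finite set with $m\geq2$ elements. Let $\Delta\subset\bigoplus_{\alpha\in F}W_\alpha e_\alpha$ be a finitely generated subgroup, of rank $N$, containing $e_\alpha$ for all $\alpha\in F$. Put $D=k[x,y,u_\gamma\mid\gamma\in\Delta]$. The quotient fields of the rings $D$ exhaust $L_0$. It therefore suffices to find a valuation ring of the quotient field of $D$ that is contained in $(E_0)_{P\cap E_0}$, is dominated by $T_P$, and has the same residue field as $D_{P\cap D}$.

Let $\gamma_1,\dots,\gamma_d$ be a basis of $\Delta_P=\{\gamma\in\Delta\mid\ell_\gamma\in P\}$. If $d\geq1$, then $P=P_{\gamma_j}$ for every $j$, and the $\gamma_j$ are proportional by Lemma \ref{curves}(3). In particular $\Delta_P$ meets $\sum_\alpha\mathbf Ze_\alpha$ in a group of rank at most one, so $N>d$. Let $G=k[x,y][\Delta]$ be the group algebra, a regular ring of dimension $N+2$. It maps onto $D$ by $[\gamma]\mapsto u_\gamma$. Let $Q\subset G$ be the preimage of $P$.

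Embed $T/P$ continuously in $\overline k[[\tau]]$ over $k$. The images of the $\ell_\gamma$, for $\gamma\in\Delta$, span a $\Q$-space of dimension $N-d$. They span a $\overline k$-space of dimension at most $m$, and at most $m-1$ if $d\geq1$. By Ax's theorem, the transcendence degree of $G/Q$ over $k$ is at least $N+1-m$ if $d=0$, and at least $N-d+2-m$ if $d\geq1$. Hence
\[
\Ht Q\leq m+\max(d,1).
\]

We claim that the $m+d$ elements $[e_\alpha]-s_\alpha$ and $[\gamma_j]-1$ are part of a regular system of parameters of $G_Q$. Let $\kappa$ be the residue field of $G_Q$. Logarithmic differentiation identifies $\Omega_{G/k}\otimes\kappa$ with $(\Delta\otimes\kappa)\oplus\kappa\,dx\oplus\kappa\,dy$. A linear relation among the differentials of our elements amounts to equations
\[
\sum\mu_\alpha e_\alpha+\sum\nu_j\gamma_j=0,\qquad \sum\mu_\alpha\dlog s_\alpha=0
\]
over $\kappa$. If some $\mu_\alpha$ is nonzero, the first equation shows that $\sum\mu_\alpha e_\alpha$ is a multiple of a nonzero $\gamma\in\Delta_P\cap\sum\mathbf Ze_\alpha$. The second then says that both partial derivatives of $\ell_\gamma$ lie in $P=P_\gamma$. This is false, since $(\partial\ell_\gamma/\partial y)/x$ is a unit. So all $\mu_\alpha$ and $\nu_j$ vanish, and the claim follows.

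The elements $[e_\alpha]-s_\alpha$ map to zero in $D$. If $d=0$, it follows that $D_{P\cap D}$ is a field or a discrete valuation ring, and we are done. If $d\geq1$, it follows that the $u_{\gamma_j}-1$ generate the maximal ideal of $D_{P\cap D}$. In this case put $t=u_{\gamma_1}-1$, let $D'$ be obtained from $D$ by adjoining all $r_n(\gamma_1,\gamma_j)$, and let $V=D'_{P\cap D'}$. With $\rho_j$ the ratio of $\gamma_j$ to $\gamma_1$, we have
\[
r_0(\gamma_1,\gamma_j)=u_{\gamma_j},\qquad r_n(\gamma_1,\gamma_j)=\binom{\overline\rho_j}{n}+t\,r_{n+1}(\gamma_1,\gamma_j).
\]
So $D'/tD'$ is a quotient of $D/(u_{\gamma_1}-1,\dots,u_{\gamma_d}-1)$, and $V/tV$ is the residue field of $D_{P\cap D}$. Thus $t$ generates the maximal ideal of $V$. Also $\bigcap t^nV=0$, because $V\subset T_P$. Hence $V$ is a discrete valuation ring, as required.
\end{proof}

Let $A$ be a nonzero Artinian quotient of $\Lambda$. Put $T_A=A\otimes_kT=A[[x,y]]$ and $K_A=A\otimes_kK$. There is a unique $k(x,y)$-algebra map $\iota:L_0\to K_A$ with $\iota(u_\gamma)=U_\gamma$ for all $\gamma$. To see this, extend $\{e_\alpha\}$ to a basis of $\Gamma$. The field $k(x,y)$ is algebraic over $k_1(x,y,s_\alpha\mid\alpha\in I)$. So by Lemma \ref{curves}(1), the $u_\gamma$ for the remaining basis vectors form a transcendence basis of $L_0$ over $k(x,y)$. Send them to the corresponding $U_\gamma$, and extend to a lifting of $L_0\subset K$ by Hensel's lemma. For every $\gamma$, the units $\iota(u_\gamma)$ and $U_\gamma$ have the same residue and a common positive power, so they are equal.

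Let $L_A=A\cdot\iota(L_0)$. The map $A\otimes_kL_0\to L_A$ is an isomorphism, and $L_A\cap\mathfrak aK_A=\mathfrak aL_A$ for each ideal $\mathfrak a$ of $A$. Both facts follow by filtering $A$ by a composition series. Define
\[
R_A=L_A\cap T_A,\qquad B_0=R_k=L_0\cap T.
\]

\begin{lemma}\label{flat}
The ring $B_0$ is an excellent regular local ring with completion $T$. Each $R_A$ is flat over $A$, and $R_A/\mathfrak aR_A=R_{A/\mathfrak a}$ for every proper ideal $\mathfrak a$ of $A$.
\end{lemma}

\begin{proof}
An element of $R_A$ that is a unit in $T_A$ is a unit in $L_A$, so $R_A$ has a unique maximal ideal. Let $E\subset B_0$ be the image of $R_A$. We first show that $E=B_0$.

Since $U_\gamma\in A[y][[x]]$, we have $L_A\subset A\otimes_kk(y)((x))$. So $R_A\subset C[[x]]$, where $C=A\otimes_kk[y]_{(y)}$. As $C\subset R_A$ and $R_A\cap xT_A=xR_A$, we get $R_A=C+xR_A$. Thus $E/xE=k[y]_{(y)}$, and $T/xT$ is flat over $E/xE$.

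In the situation of Lemma \ref{curves}(3) we have $U_{\gamma'}=(1+\widetilde t\,)^\rho$, where $\widetilde t=U_\gamma-1$ is a unit of $L_A$. Therefore
\[
\widetilde t^{\,-n}\Big(U_{\gamma'}-\sum_{i<n}\binom{\rho}{i}\widetilde t^{\,i}\Big)
\]
lies in $R_A$ and lifts $r_n(\gamma,\gamma')$. So $E_0\subset E$. By Lemma \ref{local}, $E_{P\cap E}$ is a valuation ring for every prime $P$ of $T$ not containing $x$. Hence $T[1/x]$ is flat over $E$.

It follows that $T$ is flat over $E$. Indeed, $\Tor^E_i(T,M)=0$ for $i>0$ whenever $xM=0$. So for any $E$-module $M$, the element $x$ acts injectively on $\Tor^E_1(T,M)$, while this module vanishes after inverting $x$.

The map $E\to T$ is local, so it is faithfully flat. Therefore $E$ is Noetherian and $E=L_0\cap T=B_0$. Its maximal ideal is generated by $x$ and $y$, and its completion is $T$. The derivations $\partial/\partial x$ and $\partial/\partial y$ preserve $L_0$ and $T$, and hence $B_0$. A regular local ring that contains a coefficient field of characteristic zero, and has such derivations dual to a regular system of parameters, is excellent \cite[Theorem 102]{matsumura}.

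The remaining assertions follow by induction on the length of $A$. Let $\mathfrak a=\epsilon A\subset\n A$ have length one. The kernel of $R_A\to R_{A/\mathfrak a}$ is $\epsilon L_0\cap\epsilon T=\epsilon B_0$, and this equals $\mathfrak aR_A$ because $E=B_0$. By induction $R_{A/\mathfrak a}/\n R_{A/\mathfrak a}=B_0$. Since $\n A$ is nilpotent, $R_A\to R_{A/\mathfrak a}$ is onto. Thus $R_A/\mathfrak aR_A=R_{A/\mathfrak a}$, which is flat over $A/\mathfrak a$. Also $\mathfrak a\otimes_AR_A=\mathfrak a\otimes_kB_0$ injects into $R_A$. The local criterion for flatness completes the induction.
\end{proof}

\begin{thm}\label{ring}
There is an excellent Henselian local ring $R$, flat over $\Lambda$, with $\Lambda\subset R\subset\widehat R=\Lambda[[x,y]]$ and $U_\gamma\in R$ for all $\gamma$. The ring $B=R/\n R$ is regular with completion $T$, and its quotient field $L$ is the algebraic closure of $L_0$ in $K$.
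\end{thm}

\begin{proof}
Let $R'=\varprojlim R_{\Lambda/\n^n}\subset\Lambda[[x,y]]$. By Lemma \ref{flat}, $R'$ is $\n$-adically complete with $R'/\n^nR'=R_{\Lambda/\n^n}$. So it is Noetherian, local and flat over $\Lambda$. The natural map $\Lambda[[x,y]]\to\widehat{R'}$ is an isomorphism, since both rings are flat over $\Lambda$ and it is an isomorphism modulo $\n$.

A local ring that is complete with respect to an ideal, and is quasi-excellent modulo that ideal, is quasi-excellent \cite{rotthaus,ks}. So $R'$ is quasi-excellent. Let $R$ be its Henselization, which is excellent \cite[Expos\'e I]{ilo}. Then $B$ is the Henselization of $B_0$. It is algebraic over $B_0$. Being excellent, normal and Henselian, it is algebraically closed in $T$ \cite[(44.1)]{nagata}. This gives the description of $L$.
\end{proof}

\section{Coherent families are multiples of the logarithms}

A first order thickening of $B$ displaces each function $s_\alpha^{\overline w}$ by an element of $K$ that is well defined modulo $L$. These displacements must be compatible along the curves $P_\gamma$. In this section we show that the only compatible displacements are those that come from moving the exponent. This is where the cardinality of $I$ is used.

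Only the residues of the exponents matter here, so we identify each $W$ with its image in $k_1$. For $P=P_\gamma$, let $\KP$ be the completion of $K$ for the valuation of $T_P$, and let $\LP$ be the closure of $L$ in $\KP$. Let $\kappa(P)$ be the residue field of $T_P$, and let $\kappa_L(P)\subset\kappa(P)$ be that of $L\cap T_P$. Each $\theta_\alpha$ preserves $L$ and extends continuously to $\KP$, so it preserves $\LP$. For a finite set $F\subset I$ put
\[
L^F=k_1(x,y,u_\eta\mid\eta\in\Gamma,\ \eta_\alpha=0\text{ for all }\alpha\in F).
\]
This field is killed by $\theta_\alpha$ for every $\alpha\in F$.

\begin{lemma}\label{basic}
Let $0\neq\gamma\in\Gamma$ and $P=P_\gamma$.
\begin{enumerate}
\item The field $\kappa_L(P)$ is algebraic over the subfield generated over $k_1$ by the images of $x$, $y$ and all $u_\eta$.
\item If $\gamma_\beta\neq0$, then every nonzero $g\in K$ with $\theta_\beta g=0$ is a unit of $T_P$. Thus the kernel of $\theta_\beta$ in $K$ embeds in $\kappa(P)$.
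\item We have $\ell_\gamma\in\LP$.
\item If $\gamma=we_\alpha-ve_\beta$ with $\alpha\neq\beta$ and $w,v\neq0$, then $\ell_\alpha\notin\LP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $c_\alpha$ is algebraic over the field generated by the images of $x$, $y$ and $s_\alpha$. Also $L$ is algebraic over $L_0$. So (1) follows from Lemma \ref{local}.

For (2), write $g=\ell_\gamma^ng'$ with $g'$ a unit of $T_P$. Then $0=n\gamma_\beta g'+\ell_\gamma\theta_\beta g'$, which forces $n=0$. For (3), note that $u_\gamma-1\in L\cap P$ and expand $\log u_\gamma$ in powers of this element.

For (4), the derivation $\theta=v\theta_\alpha+w\theta_\beta$ kills $\ell_\gamma$, so it acts on $\kappa(P)$. The image of $k_1[x,y,u_\eta\mid\eta\in\Gamma]$ is a sum of eigenspaces of $\theta$ with eigenvalues in $k_1$, whereas $\theta\ell_\alpha=v$. Suppose that $\sum_{i\leq n}a_i\ell_\alpha^i=0$ in $\kappa(P)$, with all $a_i$ in this image and $a_n\neq0$. Separating generalized eigenspaces, we may assume that all $a_i$ lie in the eigenspace of a single eigenvalue $\mu$. Applying $(\theta-\mu)^n$ gives $n!\,v^na_n=0$, a contradiction. By (1), the image of $\ell_\alpha$ is not in $\kappa_L(P)$.
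\end{proof}

\begin{lemma}\label{hartogs}
Let $\gamma=e_\beta-\gamma'$, where $\gamma'$ is an integer combination, possibly zero, of elements $e_\alpha$ with $\alpha\neq\beta$ and $W_\alpha=W_\beta$. Let $P=P_\gamma$. Then $\kappa_L(P)$ is algebraic over $L^{\{\beta\}}$. If $g\in K\cap\LP$ and $\theta_\beta g=0$, then $g$ is algebraic over $L^{\{\beta\}}$, and so $g\in L$.
\end{lemma}

\begin{proof}
For $w\in W_\beta$, the elements $u_{we_\beta}$ and $u_{w\gamma'}$ are congruent modulo $P$. So the first assertion follows from Lemma \ref{basic}(1). By Lemma \ref{basic}(2), the field $L^{\{\beta\}}(g)$ embeds in $\kappa(P)$. The image of $g$ lies in $\kappa_L(P)$, and the second assertion follows.
\end{proof}

Taking $\gamma'=0$, we see that an element of $L$ killed by $\theta_\beta$ is algebraic over $L^{\{\beta\}}$. By Lemma \ref{curves}(1), an element of $L$ killed by $\theta_\beta$ and $\theta_\delta$ is then algebraic over $L^{\{\beta,\delta\}}$.

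Fix $W\in\cW$. We call a family $(h_\alpha)_{\alpha\in I_W}$ of elements of $K$ \emph{coherent} if $\sum n_\alpha h_\alpha\in\widehat L_{P_\gamma}$ for every nonzero $\gamma=\sum n_\alpha e_\alpha$ with integer coefficients and support in $I_W$.

\begin{lemma}\label{triple}
Let $(h_\alpha)$ be coherent. Suppose that $\alpha,\beta,\delta\in I_W$ are distinct and that $\theta_ih_j=0$ for all distinct $i,j\in\{\alpha,\beta,\delta\}$. Then $h_\alpha\in L\ell_\alpha+L$.
\end{lemma}

\begin{proof}
Put $f_\alpha=\theta_\alpha h_\alpha$ and $f_\delta=\theta_\delta h_\delta$. We have $f_\alpha=\theta_\alpha(h_\alpha-h_\beta)\in\widehat L_{P_{e_\beta-e_\alpha}}$ and $\theta_\beta f_\alpha=0$. So $f_\alpha\in L$ by Lemma \ref{hartogs}, and likewise $f_\delta\in L$. Let $C=L^{\{\alpha,\beta,\delta\}}$, and write $p^w=u_{we_\alpha}$ and $q^w=u_{we_\beta}$ for $w\in W$. By the remark above, $f_\alpha$ is algebraic over $C(p^w\mid w\in W)$, and $f_\delta$ is algebraic over $C(u_{we_\delta}\mid w\in W)$. Let
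\[
\Phi_0=C(p^w\mid w\in W)(f_\alpha)\subset L.
\]

Now let $P=P_\gamma$ with $\gamma=e_\delta-e_\alpha-e_\beta$. By Lemmas \ref{basic}(2) and \ref{hartogs}, $\kappa_L(P)$ is an algebraic extension of $\Phi_0(q^w\mid w\in W)$. The derivation $\theta=\theta_\alpha+\theta_\delta$ kills $\ell_\gamma$, so it acts on $\kappa_L(P)$. It agrees with $\theta_\alpha$ on $\Phi_0$ and kills every $q^w$.

By Lemma \ref{basic}(2), the elements $h_\alpha,h_\beta,h_\delta$ lie in $T_P$. By coherence, the residue $g$ of $h_\alpha+h_\beta-h_\delta$ lies in $\kappa_L(P)$. We have
\begin{equation}\label{eq}
\theta g=f_\alpha-\overline f_\delta ,
\end{equation}
where $\overline f_\delta$ is the residue of $f_\delta$. The kernel of $\theta_\alpha$ embeds in $\kappa(P)$, and $u_{we_\delta}$ has residue $p^wq^w$. Hence $\overline f_\delta$ is algebraic over $C(p^wq^w\mid w\in W)$.

We take the constant term of \eqref{eq} with respect to $q$. Let $\Phi$ be an algebraic closure of $\Phi_0$, with the unique extension of $\theta$. Let $\overline C$ be the algebraic closure of $C$ in $\Phi$. Choose a total order on the $\Q$-vector space $W$. Let $H$ be the field of series $\sum_{w\in W}a_wq^w$ with $a_w\in\Phi$ and well-ordered support. A field of such series, with algebraically closed coefficient field and divisible group of exponents, is algebraically closed \cite{maclane}.

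By Lemma \ref{curves}(1), the $q^w$ are linearly independent over $\Phi_0$. So $\Phi_0(q^w\mid w\in W)$ embeds in $H$, and the embedding extends to $\kappa_L(P)$. Let $\theta$ act on $H$ through the coefficients. The embedding commutes with $\theta$, because derivations extend uniquely to algebraic extensions. The series of the form $\sum a_wp^wq^w$ with $a_w\in\overline C$ make up an algebraically closed subfield of $H$, which must contain $\overline f_\delta$. Comparing coefficients of $q^0$ in \eqref{eq} therefore gives
\[
f_\alpha=a_0+\theta g_0\qquad\text{with }a_0\in\overline C,\ g_0\in\Phi.
\]
Apply the normalized trace from $\Phi$ to $\Phi_0$, which commutes with $\theta$. We obtain $f_\alpha=b+\theta_\alpha g_1$ with $b,g_1\in\Phi_0\subset L$ and $\theta_\alpha b=0$.

Thus $\theta_\alpha$ kills $h_\alpha-b\ell_\alpha-g_1$. This element lies in $\widehat L_{P_{e_\alpha}}$, by coherence and Lemma \ref{basic}(3). By Lemma \ref{hartogs} it lies in $L$.
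\end{proof}

\begin{prop}\label{coherent}
If $(h_\alpha)_{\alpha\in I_W}$ is coherent, there is $b\in L$ such that $h_\alpha-b\ell_\alpha\in L$ for all $\alpha\in I_W$.
\end{prop}

\begin{proof}
Let $Z(\alpha)=\{\beta\in I\mid\theta_\beta h_\alpha\neq0\}$, a countable set. Every subset $X\subset I_W$ of cardinality $\aleph_2$ contains a triple as in Lemma \ref{triple}. To find one, choose in turn disjoint subsets $X_1,X_2,X_3\subset X$ of cardinality $\aleph_1$, each avoiding $Z(\alpha)$ for all $\alpha$ in the earlier subsets. Then pick $\delta\in X_3$, $\beta\in X_2- Z(\delta)$ and $\alpha\in X_1-(Z(\beta)\cup Z(\delta))$.

Hence, for all $\alpha$ outside a set of cardinality at most $\aleph_1$, there is $b_\alpha\in L$ with $h_\alpha-b_\alpha\ell_\alpha\in L$. Call these indices good. Let $\alpha\neq\beta$ be good and put $P=P_{e_\alpha-e_\beta}$. Both $h_\alpha-h_\beta$ and $\ell_\alpha-\ell_\beta$ lie in $\LP$, so $(b_\alpha-b_\beta)\ell_\alpha\in\LP$. By Lemma \ref{basic}(4), the $b_\alpha$ have a common value $b$.

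Finally let $\alpha\in I_W$ be arbitrary, and put $g=h_\alpha-b\ell_\alpha$. Choose a good $\beta\neq\alpha$ with $\theta_\beta g=0$. Then
\[
g=(h_\alpha-h_\beta)-b(\ell_\alpha-\ell_\beta)+(h_\beta-b\ell_\beta)\in\widehat L_{P_{e_\beta-e_\alpha}},
\]
so $g\in L$ by Lemma \ref{hartogs}.
\end{proof}

\section{An excellent ring that is not a quotient of any less singular ring}

In this section we pass from first order thickenings to arbitrary ones, and prove the theorem of the introduction. By a \emph{thickening} of $B$ we mean a local ring $S$ with a nilpotent ideal $J$ and an isomorphism $S/J\cong B$. It is a $\Q$-algebra, and $\widehat S/J\widehat S=T$. We do not assume that $S$ is an algebra over $k$ or over $\Lambda$.

Let $\cS$ and $\cK$ be the localizations of $S$ and $\widehat S$ at the primes generated by $J$. For $P=P_\gamma$, localize $S$ and $\widehat S$ at the preimages of $P$, complete, and then localize at the primes generated by $J$. Call the resulting rings $\cS_P$ and $\cK_P$. We get the diagram on the left:
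\[
\xymatrix{
\cS\ar[r]\ar[d] & \cS_P\ar[d] & & L\ar[r]\ar[d] & \LP\ar[d]\\
\cK\ar[r] & \cK_P & & K\ar[r] & \KP
}
\]
Its four rings are Artinian and local, with maximal ideals generated by $J$, and its four maps are faithfully flat. Modulo $J$ it becomes the diagram on the right. We regard all four rings as subrings of $\cK_P$.

For $\gamma\in\Gamma$, choose a lifting $\widetilde u_\gamma\in S$ of $u_\gamma$ and put $\lambda_\gamma=\log\widetilde u_\gamma\in\widehat S$. This element lifts $\ell_\gamma$. Since $\log(1+J)\subset J$, the class of $\lambda_\gamma$ in $\cK/\cS$ does not depend on the lifting and is additive in $\gamma$. If $\gamma\neq0$, then $\widetilde u_\gamma-1$ lies in the preimage of $P_\gamma$. Expanding the logarithm in powers of this element shows that
\begin{equation}\label{log}
\lambda_\gamma\in\cS_{P_\gamma}.
\end{equation}
We abbreviate $\lambda_{e_\alpha}$ to $\lambda_\alpha$.

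\begin{lemma}\label{cancel}
Let $P=P_\gamma$, where $\gamma=we_\alpha-ve_\beta$ with $\alpha\neq\beta$ and $w,v\neq0$. If $a\in\cS$ and $a\lambda_\alpha\in\cS_P$, then $a=0$.
\end{lemma}

\begin{proof}
Otherwise $a\in J^i\cS-J^{i+1}\cS$ for some $i\geq0$. Let $V=J^i\cS/J^{i+1}\cS$. We have $a\lambda_\alpha\in\cS_P\cap J^i\cK_P=J^i\cS_P$. So the element $\overline a\otimes\ell_\alpha$ of $V\otimes_L\KP$ lies in $V\otimes_L\LP$. This contradicts Lemma \ref{basic}(4).
\end{proof}

\begin{prop}\label{exponents}
Let $S$ be a thickening of $B$. For each $W\in\cW$ and $w\in W$ there is a unique $\phi_W(w)\in\cS$ such that
\[
\lambda_{we_\alpha}-\phi_W(w)\lambda_\alpha\in\cS\qquad\text{for all }\alpha\in I_W.
\]
The maps $\phi_W$ form a system of exponents in $\cS$, and this system is compatible with surjections of thickenings. For $S=R/\n^nR$, it is the system induced by $\Lambda\to R$.
\end{prop}

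\begin{proof}
Uniqueness follows from Lemma \ref{cancel}. For existence we may assume $w\neq0$. We show by induction on $i\geq1$ that there are $a\in\cS$ and $\sigma_\alpha\in\cS$ such that
\[
g_\alpha=\lambda_{we_\alpha}-a\lambda_\alpha-\sigma_\alpha\in J^i\cK\qquad\text{for all }\alpha\in I_W.
\]
For $i=1$, take any lifting $a$ of $\overline w$ and take $\sigma_\alpha=0$.

Suppose the statement holds for $i$. Let $\gamma=\sum n_\alpha e_\alpha\neq0$ have integer coefficients and support in $I_W$, and put $P=P_\gamma=P_{w\gamma}$. Modulo $\cS$, the sum $\sum n_\alpha g_\alpha$ equals $\lambda_{w\gamma}-a\lambda_\gamma$. By \eqref{log}, it lies in $\cS_P\cap J^i\cK_P=J^i\cS_P$.

Choose a basis of the finite dimensional $L$-space $V=J^i\cS/J^{i+1}\cS$. We have just shown that each coordinate of the images of the $g_\alpha$ in $V\otimes_LK$ is a coherent family. By Proposition \ref{coherent}, there is $b\in J^i\cS$ with $g_\alpha-b\lambda_\alpha\in J^i\cS+J^{i+1}\cK$ for all $\alpha\in I_W$. Replacing $a$ by $a+b$ and adjusting the $\sigma_\alpha$ completes the induction. Since $J$ is nilpotent, $\phi_W(w)$ exists.

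By uniqueness, $\phi_W$ is additive, hence $\Q$-linear, and $\phi_W(1)=1$. Now let $w,w'\in W$ and $v,v'\in W'$ be nonzero with $wv'=w'v$. Choose distinct indices $\alpha\in I_W$ and $\beta\in I_{W'}$. The elements $we_\alpha-ve_\beta$ and $w'e_\alpha-v'e_\beta$ are proportional, so they define the same prime $P$. By \eqref{log},
\[
\phi_W(w)\lambda_\alpha-\phi_{W'}(v)\lambda_\beta\in\cS_P,\qquad
\phi_W(w')\lambda_\alpha-\phi_{W'}(v')\lambda_\beta\in\cS_P.
\]
Eliminating $\lambda_\beta$ and applying Lemma \ref{cancel} gives $\phi_W(w)\phi_{W'}(v')=\phi_W(w')\phi_{W'}(v)$. So the $\phi_W$ form a system of exponents.

Compatibility with surjections follows from uniqueness. For $S=R/\n^nR$ we may take $\widetilde u_\gamma=U_\gamma$. Then $\lambda_{we_\alpha}=w\lambda_\alpha$, so $\phi_W(w)=w$.
\end{proof}

\begin{thm}\label{main}
Let $R$ be the ring of Theorem \ref{ring} and let $\p=\n R$. Let $S\to R$ be a surjection with $S$ Noetherian, and let $\q$ be the preimage of $\p$. Then $\widehat{S_\q}\to\widehat{R_\p}$ has a section that is a ring homomorphism.
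\end{thm}

\begin{proof}
Localizing at the preimage of the maximal ideal of $R$, we may assume that $S$ is local. Each $S/\q^n$ is then a thickening of $B$. It surjects onto the thickenings $R/\p^n$ and, for $n>1$, $S/\q^{n-1}$. Proposition \ref{exponents} and Lemma \ref{mask}(2) give compatible ring homomorphisms $\Lambda_0\to S_\q/\q^nS_\q$ that lift the natural maps $\Lambda_0\to R_\p/\p^nR_\p$. Their limit is a lifting $\Lambda_0\to\widehat{S_\q}$ of $\Lambda_0\to\widehat{R_\p}$. The proposition in the introduction now applies.
\end{proof}

The codimension of a complete intersection is its embedding dimension minus its dimension, so codimension zero means regular.

\begin{cor}\label{cor}
Let $\mathcal P$ be one of the properties reduced, normal, or complete intersection of codimension at most $c$. Suppose that $R$ is a homomorphic image of a local ring whose completion has $\mathcal P$, or of an excellent ring whose local rings have $\mathcal P$. Then $\Lambda$ and $R$ have $\mathcal P$.
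\end{cor}

\begin{proof}
By results of Tate and Gulliksen \cite[Section 8.1]{avramov}, a local ring is a complete intersection of codimension at most $c$ if and only if the Betti numbers of its residue field are eventually bounded by a polynomial of degree less than $c$. In particular, each of the three properties descends along flat local maps whose closed fiber is a field.

The second hypothesis reduces to the first by localization. So let $S\to R$ be a surjection of local rings such that $\widehat S$ has $\mathcal P$. The ideal $\q\widehat S$ is prime, since $\widehat S/\q\widehat S=T$. The localization of $\widehat S$ at this prime is excellent and has $\mathcal P$, so its completion has $\mathcal P$. By descent, $\Sigma=\widehat{S_\q}$ has $\mathcal P$.

By Theorem \ref{main}, $\Sigma'=\widehat{R_\p}$ is a retract of $\Sigma$. A retract of a reduced ring is reduced. A retract of a normal domain is normal, because $a\Sigma\cap\Sigma'=a\Sigma'$ for $a\in\Sigma'$. Finally, $\Tor^{\Sigma'}(L,L)$ is a direct summand of $\Tor^{\Sigma}(L,L)$, so a bound on Betti numbers passes from $\Sigma$ to $\Sigma'$. In each case $\Sigma'$ has $\mathcal P$. Hence so do $\Lambda$, $\Lambda[[x,y]]$ and $R$.
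\end{proof}

The four examples in the introduction come from the following choices of $\Lambda$:
\begin{enumerate}
\item $k[z]/(z^2)$;
\item $k[[z_1,z_2]]/(z_1^2-z_2^3)$;
\item the power series ring on the entries of a generic $3\times3$ matrix, modulo the $2\times2$ minors, which is normal and Gorenstein of codimension four and needs nine equations;
\item $k[z_1,\dots,z_c]/(z_1^2,\dots,z_c^2)$.
\end{enumerate}

\begin{remark}
Theorem \ref{main} has a converse. Suppose $\Lambda$ is a retract of a complete local ring $\Lambda^*$. Write $\Lambda^*$ as a quotient of $\Lambda[[t_1,\dots,t_n]]$, with the $t_i$ generating the kernel of $\Lambda^*\to\Lambda$. Then
\[
R[[t_1,\dots,t_n]]\otimes_{\Lambda[[t_1,\dots,t_n]]}\Lambda^*
\]
is an ambient ring of $R$ with completion $\Lambda^*[[x,y]]$. So every singularity that retracts onto $\Lambda$ does occur in an ambient ring. This also explains why there is no conflict with Kawasaki's theorem: the Gorenstein property does not pass to retracts. For instance, a Cohen--Macaulay ring $\Lambda$ is a retract of the Gorenstein ring $\Lambda\ltimes\omega_\Lambda$.
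\end{remark}

\end{document}
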